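\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eres}{e_{\mathrm{res}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Shear heating with arbitrary restitution]{Inelastic Boltzmann equation under shear heating with arbitrary restitution: strong convergence and sharp regularity}
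\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the homogeneous inelastic Boltzmann equation for cutoff pseudo-Maxwell molecules with a linear deformation. Self-similar profiles were known to exist as measures, and to attract solutions weakly, when both the deformation and the inelasticity are small. We treat every restitution coefficient. Under a mild condition on the kernel, we construct the profile in the whole regime where inelastic cooling dominates or balances shear heating. This is done for uniform shear flow in all dimensions, and for all deformation matrices in dimensions two and three. Examples show that none of these restrictions can simply be dropped. Whenever a finite-energy profile exists, we prove convergence to it in total variation for all finite-energy initial measures, and we determine its regularity. For uniform shear flow the profile is analytic if cooling prevails, of Gevrey order exactly two at the balance, and only finitely smooth if heating prevails.
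\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $A\in\R^{d\times d}$. A dilute granular gas subject to the linear deformation $A$ is described by
\begin{equation}\label{eq}
\partial_tf-\nabla_v\cdot(Avf)=Q_e(f,f):=Q_e^+(f,f)-b_0f,\qquad f(0)=f_0,
\end{equation}
where $f(t)$ is a probability measure on $\R^d$. For pseudo-Maxwell molecules with restitution coefficient $\eres\in[0,1]$, the gain term is given by
\[
\int\psi\,\mathrm{d}Q_e^+(f,g)=\iint\!\!\int_{\Sp}b(\cos\theta)\psi(v')\dd\sigma\, f(\mathrm{d}v)g(\mathrm{d}v_*),\qquad
v'=v-\frac z2\big(v-v_*-|v-v_*|\sigma\big).
\]
Here $z=(1+\eres)/2\in[\frac12,1]$, and $\theta$ is the angle between $v-v_*$ and $\sigma$. Throughout, $b\ge0$ is integrable on the sphere and is bounded below by a positive constant for $\theta$ in some open interval $\mathcal I\subset(0,\pi)$. In the notation of \cite{CCDL}, we put
\[
b_n=\int_{\Sp}b(\cos\theta)\cos^n\theta\dd\sigma,\qquad \zeta=z(1-z)(b_0-b_1),\qquad c_{11}=\frac{b_0-b_2}{d-1}>0,\qquad \tilde c=\frac{z^2dc_{11}}2 .
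\]
Some statements also require
\begin{equation}\label{K}
b_0-b_1\le dc_{11},\quad\text{that is,}\quad\int_{\Sp}b(\cos\theta)(1-\cos\theta)(1+d\cos\theta)\dd\sigma\ge0 .
\end{equation}
This holds if $b$ vanishes for $\theta>\pi/2$, which is the setting of \cite{CCDL}. It also holds if $b$ is constant.

For $\beta\in\R$, the rescaled solution $g(t,v)=e^{d\beta t}f(t,e^{\beta t}v)$ solves \eqref{eq} with $A$ replaced by $A_\beta=A+\beta I$. A \emph{profile} is a probability measure $G$, other than a Dirac mass, such that
\begin{equation}\label{prof}
-\nabla_v\cdot(A_\beta vG)=Q_e(G,G).
\end{equation}
We call it a \emph{finite-energy profile} if it has zero mean and finite second moments. Only one value of $\beta$ is compatible with finite energy, namely the one for which the temperature of solutions behaves like $e^{2\beta t}$ (Lemma \ref{PF}). From now on $\beta$ denotes this value. We set
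\[
\bar\beta=\beta+\frac{\tr A}{d},\qquad \mu=\max\{\operatorname{Re}\xi:\ \xi\text{ is an eigenvalue of }A_\beta\}.
\]
The number $\bar\beta$ discounts pure dilation. Inelastic cooling prevails if $\bar\beta<0$, and shear heating prevails if $\bar\beta>0$. For the uniform shear flow (USF) $A=\alpha E_{12}$, $\alpha\ge0$, one has $\bar\beta=\mu=\beta$, and $\beta$ has the sign of $\alpha-\alpha_0$, where
\[
\alpha_0=(\zeta+\tilde c)\sqrt{\zeta/(z^2c_{11})}.
\]

In frequency space we use Bobylev's identity
\begin{equation}\label{bob}
\widehat{Q_e^+(f,g)}(k)=\int_{\Sp}b(\cos\theta)\hat f(k^+)\hat g(k^-)\dd\sigma,\qquad k^-=\frac z2(k-|k|\sigma),\quad k^+=k-k^-,
\end{equation}
in which $\theta$ is the angle between $k$ and $\sigma$. Note that $|k^\pm|=\ell_\pm|k|$, where $\ell_-=z\sin\frac\theta2$ and $\ell_+^2=1-z(2-z)\sin^2\frac\theta2$. For $0<\theta<\pi$ we have $0<\ell_\pm<1\le\ell_++\ell_-$.

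For elastic collisions, \eqref{eq} governs homo-energetic flows. When $\|A\|$ is small, James, Nota and Vel\'azquez \cite{JNV} constructed measure-valued profiles, and Bobylev, Nota and Vel\'azquez \cite{BNV} proved their uniqueness and weak stability. Duan and Liu \cite{DL} studied derivative bounds and perturbative stability for small uniform shear. Kepka \cite{Kep} treated non-cutoff kernels, for which the profile is smooth.

The inelastic model goes back to \cite{BCG}. For $A=0$, weak convergence to the homogeneous cooling state is proved in \cite{BC,BCT}. Strong convergence for regular initial densities is proved in \cite{CCC} for small inelasticity and in \cite{FPTT} in general. Under shear, Cercignani \cite{Cer} computed the steady second moments, and Santos and Garz\'o \cite{SG} showed that fourth moments can diverge. The closest work is that of Carrillo, Chan, Duan and Li \cite{CCDL}. Assuming that $\|A\|$ and $1-\eres$ are both small, they construct a measure-valued profile. They also show that it attracts, in the weak topology, solutions having a moment of order $p\in(2,4]$. In particular, their result gives the steady shear flow at $\alpha=\alpha_0$ only for nearly elastic collisions.

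Our first result puts no restriction on $\eres$.

\begin{theorem}\label{T1}
Let $\eres\in[0,1]$. A finite-energy profile exists in each of the following cases:
\begin{enumerate}
\item \eqref{K} holds, $d\ge2$, and $A=\alpha E_{12}$ with $0\le\alpha\le\alpha_0$;
\item \eqref{K} holds, $d\in\{2,3\}$, and $A$ is any matrix with $\bar\beta\le0$;
\item $d\ge 2$ and $2\bar\beta+\zeta\le\frac{d+2}{2d}c_{11}$, which is true whenever $\|A-\frac{\tr A}dI\|\le c_{11}/4$.
\end{enumerate}
In each case, a finite-energy profile also exists for all matrices close enough to $A$.
\end{theorem}

Thus, under \eqref{K}, the steady uniform shear flow exists for every restitution coefficient, including $\eres=0$. The hypotheses of Theorem \ref{T1} cannot simply be removed.

\begin{proposition}\label{P}
There is no finite-energy profile in the following situations:
\begin{enumerate}
\item $A=\alpha E_{12}$ with $\alpha$ large enough, for any given $d$, $b$ and $\eres$;
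\item $A=\alpha_0E_{12}$ and a suitable smooth positive kernel, for any given $d$ and $\eres<1$;
\item $b$ constant, $d$ large, and a suitable $A$ with $\tr A=0$ and $\beta=0$, for any given $\eres<1$.
\end{enumerate}
\end{proposition}

The next two theorems hold for all $A$, $\eres$ and $b$. We write $H^{s,1}=\{f:(1-\Delta)^{s/2}f\in L^1\}$. A function is of Gevrey class $s$ in an open set if $|\partial^\gamma f|\le C^{|\gamma|+1}(|\gamma|!)^s$ there for all multi-indices $\gamma$.

\begin{theorem}\label{T2}
Let $G$ be a finite-energy profile. Then $G$ has a density, and for $s\ge0$,
\[
G\in H^{s,1}\iff s\mu<b_0 .
\]
The density is $C^\infty$ if and only if $\mu\le0$. It is real analytic if and only if $\sup_{t\ge0}\|e^{tA_\beta}\|<\infty$. For USF with $\alpha>0$:
\begin{enumerate}
\item if $\alpha<\alpha_0$, then $G$ is real analytic;
\item if $\alpha=\alpha_0$, then $G$ is of Gevrey class $2$, and of no Gevrey class $s<2$;
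\item if $\alpha>\alpha_0$, then $G\in H^{s,1}$ exactly for $s<b_0/\beta$, and $G$ is not $C^\infty$.
\end{enumerate}
Each failure of smoothness, analyticity or Gevrey regularity occurs in every neighbourhood of $v=0$.
\end{theorem}

So the three regimes found for the temperature in \cite{CCDL} are also three regimes of regularity. In the elastic case $\alpha_0=0$, and no sheared profile is $C^\infty$. Consequently, in the derivative bounds of \cite[Theorem 1.1]{DL}, the admissible shear rate has to depend on the number of derivatives.

\begin{theorem}\label{T3}
Assume that a finite-energy profile exists. Then it is unique up to dilation and has a finite moment of some order larger than $2$. For every probability measure $f_0\ne\delta_0$ with zero mean and finite energy, there is a finite-energy profile $G$ such that
\begin{equation}\label{conv}
\int_{\R^d}(1+|v|^2)\,|g(t)-G|(\mathrm{d}v)\to0\qquad\text{as }t\to\infty .
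\end{equation}
If $f_0\in H^{s,1}$ with $s>0$ and $s\mu<b_0$, then also $g(t)\to G$ in $H^{s',1}$ for $0\le s'<s$. Both convergences are exponentially fast if $f_0$ has a finite moment of some order larger than $2$.
\end{theorem}

The initial measure in \eqref{conv} may be singular. We do not determine the optimal exponential rate, nor the exact shear rate at which the profile ceases to exist, and we do not treat non-cutoff kernels.

Existence rests on an $x\log x$ condition, which is the analogue of the non-degeneracy condition for branching martingales \cite{KP,Big}. The main work is to verify it without a small parameter. The Fourier comparison method is that of \cite{BNV,CCDL}, and the Markov process in Theorem \ref{equiv} is a spine in the sense of \cite{Lyo}. For strong convergence we show that the total variation distance to band-limited measures is submultiplicative under the gain term. This yields a splitting into a regular part and an exponentially small part, in the spirit of \cite{MV}. Subadditive exponential weights were used for Gevrey bounds in \cite{DFT,FPTT}.

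The rest of the paper has two parts. Section \ref{S2} works with measures. It contains the analysis of second moments and the passage from weak to strong convergence. Section \ref{S3} works with characteristic functions and completes the proofs of the four statements above.

\section{Radon measure-valued solution}\label{S2}

We write $\|\cdot\|_\cM$ for the total variation norm, and $L_\#f$ for the image of $f$ under a linear map $L$.

\begin{definition}[Mild solution]
A solution of \eqref{eq} is a weakly continuous curve of probability measures with
\begin{equation}\label{mild}
f(t)=e^{-b_0t}(e^{-tA})_\#f_0+\int_0^te^{-b_0\tau}(e^{-\tau A})_\#Q_e^+(f,f)(t-\tau)\dd\tau .
\end{equation}
Equation \eqref{prof} means that $G$ is a time-independent solution for the matrix $A_\beta$.
\end{definition}

Since $\|Q_e^+(f,g)\|_\cM\le b_0\|f\|_\cM\|g\|_\cM$, Picard iteration gives a unique global solution for every $f_0$, as in \cite{JNV,CCDL}. The flow commutes with dilations and preserves zero mean. As $|v'|\le|v|+|v_*|$, finite moments grow at most exponentially in time. By \eqref{bob} and Gronwall's inequality, the Fourier transforms of two solutions satisfy
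\[
\sup_{|k|\le R}|\hat f_1(t)-\hat f_2(t)|\le e^{b_0t}\sup_{|k|\le Re^{t\|A\|}}|\hat f_1(0)-\hat f_2(0)|.
\]
Hence $f_0\mapsto f(t)$ is weakly continuous.

\subsection{Second moment equation}

For a solution with zero mean and finite energy, $\cB(t)=\int v\otimes v\,f(t,\mathrm{d}v)$ solves the equation \cite[Section 2.1]{CCDL}
\begin{equation}\label{mom}
\cB'+A\cB+\cB A^\T+(\zeta+\tilde c)\cB=\frac{\tilde c}d\tr(\cB)I .
\end{equation}

\begin{lemma}\label{PF}
There are $\beta\in\R$, $\nu>0$ and a positive definite matrix $B$ with
\begin{equation}\label{eig}
(2\beta+\zeta+\tilde c)B+AB+BA^\T=\frac{\tilde c}d\tr(B)I
\end{equation}
such that every solution of \eqref{mom} with $\cB(0)\ge0$, $\cB(0)\ne0$, satisfies
\begin{equation}\label{asym}
e^{-2\beta t}\cB(t)=\lambda^2B+O(e^{-\nu t})\qquad\text{for some }\lambda>0 .
\end{equation}
Both $\beta$ and $B/\tr B$ depend continuously on $A$. Moreover, $2\bar\beta+\zeta\le2\|A-\frac{\tr A}dI\|$, and
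\begin{equation}\label{trace}
\tr B\,\tr B^{-1}=d^2+2d\varrho,\qquad\text{where}\quad\varrho:=\frac{2\bar\beta+\zeta}{z^2c_{11}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\tilde c>0$, Duhamel's formula shows that the time-one map of \eqref{mom} sends nonzero positive semidefinite matrices to positive definite ones. We apply the Perron--Frobenius theorem for cones \cite[Chapter 1]{BP}. The spectral radius of this map is an algebraically simple, strictly dominant eigenvalue. Its eigenvector $B$ lies in the interior of the cone, and its left eigenvector is strictly positive on the cone. The map commutes with the generator of \eqref{mom}, so we obtain \eqref{eig}, \eqref{asym} and the continuity in $A$.

The trace of \eqref{eig} reads $(2\bar\beta+\zeta)\tr B=-2\tr\big((A-\frac{\tr A}dI)B\big)$, which gives the inequality. Multiplying \eqref{eig} by $B^{-1}$ and taking the trace gives \eqref{trace}.
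\end{proof}

By \eqref{asym}, a finite-energy profile must have the parameter $\beta$ of Lemma \ref{PF}, and its second moment matrix is a multiple of $B$.

\subsection{Second moment for uniform shear flow}

For $A=\alpha E_{12}$, substitution in \eqref{eig} gives, as in \cite{Cer,CCDL},
\begin{equation}\label{usf}
B=I-\sqrt\varrho\,(E_{12}+E_{21})+2\varrho E_{11},\qquad \alpha=z^2c_{11}\Big(\varrho+\frac d2\Big)\sqrt\varrho,\qquad 2\beta=z^2c_{11}\varrho-\zeta .
\end{equation}
Thus $\beta$ increases with $\alpha$, vanishes at $\alpha_0$, and is of order $\alpha^{2/3}$ for large $\alpha$. The eigenvalues of $B$ are $1$, repeated $d-2$ times, and $\Lambda_\pm=1+\varrho\pm\sqrt{\varrho(1+\varrho)}$. They satisfy
\begin{equation}\label{Lam}
\tfrac12<\Lambda_-\le1\le\Lambda_+<2\varrho+\tfrac32,\qquad\Lambda_+\Lambda_-=1+\varrho .
\end{equation}
If \eqref{K} holds and $\alpha\le\alpha_0$, then $\varrho\le d(1-z)/z$.

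\subsection{Strong convergence of rescaled solutions}

For a finite complex measure $f$ and $R>0$, define
\[
\cE(f,R)=\inf\big\{\|f-u\|_\cM:\ u\text{ is a finite measure with }\hat u(k)=0\text{ for }|k|\ge R\big\}.
\]
This is a seminorm in $f$. It is bounded by $\|f\|_\cM$ and is nonincreasing in $R$. By the Hahn--Banach theorem, it is the supremum of $|\int\psi\dd f|$ over Schwartz functions $\psi$ with $|\psi|\le1$ and $\operatorname{supp}\hat\psi\subset\{|k|>R\}$. Hence it is weakly lower semicontinuous, and it satisfies Minkowski's inequality for integrals of measures.

Fix a Schwartz function $\chi$ with $\hat\chi=1$ for $|k|\le1$ and $\hat\chi=0$ for $|k|\ge2$, and put $\chi_R=R^d\chi(R\,\cdot)$. Then
\begin{equation}\label{VP}
\cE(f,2R)\le\|f-\chi_R*f\|_\cM\le C\cE(f,R).
\end{equation}
By a dyadic decomposition and Bernstein's inequality, for $0\le s'<s$ we therefore have
\begin{equation}\label{bern}
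\cE(f,R)\le CR^{-s}\|f\|_{H^{s,1}},\qquad
\|f\|_{H^{s',1}}\le C\|f\|_\cM^{1-s'/s}\Big(\|f\|_\cM+\sup_{R\ge1}R^s\cE(f,R)\Big)^{s'/s}.
\end{equation}

Let $\mathfrak b(\mathrm{d}\theta)$ be the image of $b\dd\sigma$ on $(0,\pi)$, which has mass $b_0$. We write $Q_e^+=\int Q_\theta\,\mathfrak b(\mathrm{d}\theta)$, where $Q_\theta$ averages over the directions $\sigma$ at angle $\theta$.

\begin{lemma}\label{prod}
For finite measures $f,g$ one has $\cE(Q_\theta(f,g),R)\le\cE(f,\ell_+R)\,\cE(g,\ell_-R)$. Consequently, every solution of \eqref{eq} satisfies
\begin{equation}\label{sub}
\cE(f(t),R)\le e^{-b_0t}\cE\Big(f_0,\frac R{\|e^{tA}\|}\Big)+\int_0^te^{-b_0\tau}\int\prod_\pm\cE\Big(f(t-\tau),\frac{\ell_\pm R}{\|e^{\tau A}\|}\Big)\mathfrak b(\mathrm{d}\theta)\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat u$ vanish for $|k|\ge\ell_+R$, and let $\hat w$ vanish for $|k|\ge\ell_-R$. The identity \eqref{bob} holds for each angle separately. So the Fourier transform of
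\[
Q_\theta(f,g)-Q_\theta(f-u,g-w)=Q_\theta(u,g)+Q_\theta(f-u,w)
\]
vanishes for $|k|\ge R$. Since $\|Q_\theta(f-u,g-w)\|_\cM\le\|f-u\|_\cM\|g-w\|_\cM$, the first claim follows. For invertible $L$ we have $\widehat{L_\#u}(k)=\hat u(L^\T k)$, whence $\cE(L_\#f,R)\le\cE(f,R/\|L^{-1}\|)$. Now \eqref{sub} follows from \eqref{mild}.
\end{proof}

The constant $1$ is a fixed point of the quadratic inequality \eqref{sub}. The next lemma moves us away from it.

\begin{lemma}\label{seed}
Let $\mathcal K$ be a weakly compact set of probability measures containing no Dirac mass. There are $m,R_0>0$ such that $\cE(f(1),R_0)\le1-m$ whenever $f_0\in\mathcal K$.
\end{lemma}

\begin{proof}
By compactness there is $L$ such that the open set $D=\{|v|,|v_*|<L,\ |v-v_*|>1/L\}$ has $f_0\otimes f_0$-measure at least $1/L$ for all $f_0\in\mathcal K$. Choose a smooth nonzero kernel $0\le\tilde b\le b$ with compact support in $\{\theta\in\mathcal I\}$, and let $\tilde Q^+$ be its gain term. Put $t_j=\frac12-2^{-j-2}$, and define $q_j(t)$ for $t\in[t_j,1]$ by
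\begin{align*}
q_0(t)&=e^{-3b_0}\int_0^t(e^{-(t-s)A})_\#\iint_D\tilde Q^+(\delta_{e^{-sA}v},\delta_{e^{-sA}v_*})f_0(\mathrm{d}v)f_0(\mathrm{d}v_*)\dd s,\\
q_{j+1}(t)&=e^{-b_0}\int_{t_j}^t(e^{-(t-s)A})_\#\tilde Q^+(q_j(s),q_j(s))\dd s .
\end{align*}
By \eqref{mild} and induction, $0\le q_j(t)\le f(t)$. For each $j$, the supports are bounded and the masses are bounded below, uniformly in $t$ and $f_0$.

The measures $\tilde Q^+(\delta,\delta)$ above have smooth densities on spheres whose radii are bounded above and below. Stationary phase \cite[Chapter VIII]{Ste} gives $|\hat q_0(t,k)|\le C(1+|k|)^{-(d-1)/2}$. As $\ell_\pm$ are bounded below on the support of $\tilde b$, \eqref{bob} doubles the exponent at each step. For $j$ large, $q=q_j(1)$ is therefore a $C^1$ function with $\|\nabla q\|_{L^1}\le C$. Hence $\cE(f(1),R)\le1-\|q\|_\cM+C/R$, and we take $R$ large.
\end{proof}

The following theorem needs no moment assumption and allows any choice of scale.

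\begin{theorem}\label{ws}
Let $f$ solve \eqref{eq}, let $a(t)>0$, and let $g(t)$ be the image of $f(t)$ under $v\mapsto v/a(t)$. Suppose that $g(t)$ converges weakly to a probability measure $G$ which is not a Dirac mass. Then $\cE(g(t),R)\to0$ as $t,R\to\infty$. Moreover, $G$ has a density and $\|g(t)-G\|_\cM\to0$.
\end{theorem}

\begin{proof}
First, $\limsup_{t\to\infty}a(t)/a(t-\tau)<\infty$ for each $\tau>0$. Otherwise, along some sequence, the image of $f(t_n-\tau)$ under $v\mapsto v/a(t_n)$ would converge to $\delta_0$. The flow is weakly continuous, commutes with dilations and fixes $\delta_0$. So $g(t_n)\to\delta_0$, a contradiction.

Note that $\cE(g(t),R)=\cE(f(t),R/a(t))$. Let $\cE_*=\limsup_{t,R\to\infty}\cE(g(t),R)$, and choose $t_n,R_n\to\infty$ along which this value is attained. Lemma \ref{seed}, applied to $G$ together with the measures $g(t_n-1)$ for large $n$, gives $\cE(f(t_n),R_0/a(t_n-1))\le1-m$. By the first paragraph, $\cE_*\le1-m$.

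Next we use \eqref{sub} with $t=t_n$ and $R=R_n/a(t_n)$. For fixed $\tau$ and $\theta$, each factor in the product has upper limit at most $\cE_*$, again by the first paragraph. Fatou's lemma gives $\cE_*\le\cE_*^2$. Therefore $\cE_*=0$.

By lower semicontinuity $\cE(G,R)\to0$, so $G\in L^1$ by \eqref{VP}. Finally,
\begin{equation}\label{split}
\|g(t)-G\|_\cM\le C\cE(g(t),R)+C\cE(G,R)+\|\chi_R*(g(t)-G)\|_{L^1}.
\end{equation}
For fixed $R$, the last term tends to zero by weak convergence and tightness.
\end{proof}

\begin{theorem}\label{quant}
In Theorem \ref{ws}, take $a(t)=e^{\beta t}$, and let $s>0$ satisfy $s\mu<b_0$. Then
\[
\cE(g(t),R)\le C\big(R^{-s}+e^{-b_0t/2}\big),\qquad\cE(G,R)\le CR^{-s}.
\]
If $f_0\in H^{s,1}$, then $\cE(g(t),R)\le CR^{-s}$ for all $t\geq 0$.
\end{theorem}

\begin{proof}
Put $\kappa=1$ in general, and $\kappa=0$ if $f_0\in H^{s,1}$. For $\epsilon>0$ let
\[
w(t,R)=R^{-s}+\kappa e^{-b_0t/2}+\epsilon,\qquad K=\sup_{t\ge0,\,R>0}\frac{\cE(g(t),R)}{w(t,R)}<\infty .
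\]
Let $N(\tau)=\max(1,\|e^{\tau A_\beta}\|)$ and $M(\tau)=(2N(\tau))^s+e^{b_0\tau/2}$. Since $s\mu<b_0$, the function $e^{-b_0\tau}M(\tau)$ is bounded and integrable. All constants below are independent of $\epsilon$.

We apply \eqref{sub} to $g$, with the matrix $A_\beta$. The first term on the right is at most $Cw(t,R)$. One of $\ell_\pm$ is at least $\frac12$, and the corresponding factor is at most $KM(\tau)w(t,R)$. The other factor is at most $1$. By Theorem \ref{ws}, it tends to $0$ as $t,R\to\infty$ for fixed $\tau$ and $\theta$. Dominated convergence gives $T$ such that
\[
\cE(g(t),R)\le(C+K/2)\,w(t,R)\qquad\text{for }t,R\ge T .
\]
If $R\le T$, or if $t\le T$ and $\kappa=1$, then $\cE\le1\le Cw$. If $t\le T$ and $\kappa=0$, we bound the second factor by $1$. Gronwall's inequality for $\sup_{t'\le t,\,R>0}\cE(g(t'),R)/w(t',R)$ then gives $\cE\le Cw$ as well.

Thus $K\le C+K/2$, and we let $\epsilon\to0$. The bound on $G$ follows by lower semicontinuity.
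\end{proof}

\section{Fourier solution}\label{S3}

Let $\varphi(t)=\hat g(t)$ and $k_t=e^{-tA_\beta^\T}k$. The Fourier transform of \eqref{mild} for $g$ is
\begin{equation}\label{fmild}
\varphi(t,k)=e^{-b_0t}\varphi_0(k_t)+\int_0^te^{-b_0\tau}\int_{\Sp}b\,\varphi(t-\tau,k_\tau^+)\varphi(t-\tau,k_\tau^-)\dd\sigma\dd\tau ,
\end{equation}
where $k_\tau^\pm=(k_\tau)^\pm$. Its linearization at the constant $1$ has the generator
\[
\cL y(k)=\int_{\Sp}b\,\big(y(k^+)+y(k^-)-y(k)\big)\dd\sigma-A_\beta^\T k\cdot\nabla y(k).
\]
Iterating the linearized Duhamel formula defines a positive semigroup $S(t)=e^{t\cL}$ on locally bounded functions. If $y\ge0$ is $C^1$ away from the origin and $\cL y\le-\eta y$, then $S(t)y\le e^{-\eta t}y$. Characteristic functions are bounded by $1$, so any two solutions obey the comparison estimate of \cite{BNV,CCDL},
\begin{equation}\label{comp}
|\varphi(t)-\tilde\varphi(t)|\le S(t)|\varphi_0-\tilde\varphi_0| .
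\end{equation}
Put $h(k)=k\cdot Bk$. Equation \eqref{eig} says that $\cL h=0$. Hence $S(t)h=h$ and $S(t)|k|^2\le C|k|^2$.

\subsection{Stationary self-similar Fourier profile}

Consider the following condition: for some $p\in(2,3)$ and $C,\eta>0$,
\begin{equation}\label{S}
S(t)|k|^p\le Ce^{-\eta t}|k|^p\qquad\text{for all }t\ge0 .
\end{equation}
By H\"older's inequality it then holds, with another $\eta$, for every smaller $p>2$.

\begin{theorem}\label{equiv}
A finite-energy profile exists if and only if \eqref{S} holds. In that case exactly one of them, $G$, has second moment matrix $B$. It has finite moments of all orders less than $p$, and $\Phi=\hat G$ satisfies
\begin{equation}\label{pos}
e^{-h/2}\le\Phi\le1 .
\end{equation}
If $f_0\neq\delta_0$ has zero mean and finite energy, then $\varphi(t,k)\to\Phi(\lambda k)$, with $\lambda$ as in \eqref{asym}. If $f_0$ has a finite $p$-th moment, then for some $\eta'>0$,
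\begin{equation}\label{rate}
|\varphi(t,k)-\Phi(\lambda k)|\le Ce^{-\eta't}(|k|^2+|k|^p).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Construction.} Assume \eqref{S} and take $\varphi_0=e^{-h/2}$. The solution has zero mean and second moment matrix $B$ at all times. Hence $|\varphi(\tau)-\varphi_0|\le C|k|^p$ for $\tau\le1$. By \eqref{comp} and \eqref{S},
\[
|\varphi(t+\tau)-\varphi(t)|\le Ce^{-\eta t}|k|^p\qquad(0\le\tau\le1).
\]
So $\varphi(t)$ converges locally uniformly to a characteristic function $\Phi$. The limit is a stationary solution of \eqref{fmild} and satisfies
\begin{equation}\label{exp}
|\Phi-1+h/2|\le C|k|^p .
\end{equation}
It follows that $G$ has zero mean and second moment matrix $B$. For $2<p'<p$, the identity
\[
\int_0^\infty\big(\cos rx-1+\tfrac12r^2x^2\big)r^{-1-p'}\dd r=c|x|^{p'}
\]
and \eqref{exp} show that $G$ has a finite moment of order $p'$.

From $e^x\ge1+x$ and $\cL h=0$ we get
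\[
\int_{\Sp} b\,\big(\varphi_0(k^+)\varphi_0(k^-)-\varphi_0(k)\big)\dd\sigma\ge A_\beta^\T k\cdot\nabla\varphi_0 .
\]
Thus $\varphi_0$ is a subsolution of \eqref{fmild}. The Picard map is monotone on functions with values in $[0,1]$, so $\varphi(t)\ge\varphi_0$. This proves \eqref{pos}.

\emph{Convergence.} Now let $f_0$ be as in the statement. By \eqref{asym}, \eqref{exp} and Taylor's formula, for each $t_1\ge0$ there is $C(t_1)$ such that
\[
|\varphi(t_1,k)-\Phi(\lambda k)|\le Ce^{-\nu t_1}|k|^2+C(t_1)|k|^p .
\]
Here $C$ does not depend on $t_1$. If $f_0$ has a finite $p$-th moment, we may take $C(t_1)=Ce^{Ct_1}$. As $\Phi(\lambda k)$ is stationary, \eqref{comp} gives
\[
|\varphi(t,k)-\Phi(\lambda k)|\le Ce^{-\nu t_1}|k|^2+CC(t_1)e^{-\eta(t-t_1)}|k|^p\qquad(t\ge t_1).
\]
Letting $t\to\infty$ and then $t_1\to\infty$ proves convergence. Taking for $t_1$ a small multiple of $t$ proves \eqref{rate}. Uniqueness follows by taking a profile as initial datum.

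\emph{Necessity of \eqref{S}.} Let $\Phi$ be the Fourier transform of any finite-energy profile, dilated so that its second moment matrix is $B$. The function $w=\operatorname{Re}\Phi-1+h/2$ is $C^2$ and positive for $k\ne0$, and $w=o(|k|^2)$ at the origin. We have $1-\Phi=\frac h2(1+o(1))$. So the stationary equation gives, for some $r,c>0$,
\begin{equation}\label{lyap}
\cL w=-\operatorname{Re}\int_{\Sp}b\,(1-\Phi(k^+))(1-\Phi(k^-))\dd\sigma\le-c|k|^4\qquad(|k|\le r).
\end{equation}

Let $X_t$ be the Markov process on $\R^d\setminus\{0\}$ which follows the flow $k\mapsto k_t$ and jumps from $k$ to $k^\pm$ at the rate $b\,h(k^\pm)h(k)^{-1}\mathrm{d}\sigma$. The total jump rate is bounded. Since $\cL h=0$, its generator is $u\mapsto h^{-1}\cL(hu)$, and its semigroup is $P_tu=h^{-1}S(t)(hu)$. The process is invariant under dilations, and its jumps decrease $|X_t|$.

Let $u=w/h$. Choose $\Lambda>1$ with $\max_{|k|=r/\Lambda}u\le\frac12\min_{|k|=r}u$, and let $\tau$ be the first time at which $|X_t|=\Lambda|X_0|$. Dynkin's formula for $u$ and \eqref{lyap} give
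\begin{equation}\label{dyn}
\mathbb P_k(\tau<\infty)\le\tfrac12,\qquad\E_k\int_0^\tau|X_t|^2\dd t\le C|k|^2
\end{equation}
for $|k|=r/\Lambda$. By scaling, \eqref{dyn} holds for all $k\ne0$.

Fix an annulus $\{\rho\le|k|\le\Lambda\rho\}$. Let $V_T$ be the supremum, over starting points, of the expected time spent in it before time $T$. The strong Markov property and \eqref{dyn} give $V_T\le C\Lambda^2+V_T/2$, so $V_T$ is bounded uniformly in $T$ and $\rho$. Also, $|X_t|$ reaches $\Lambda^j|X_0|$ with probability at most $2^{-j}$. If $\gamma\in(0,1)$ and $\Lambda^\gamma<2$, it follows that
\[
U(k):=\int_0^\infty P_t|k|^\gamma\dd t\le C|k|^\gamma\sum_{j\in\mathbb Z}\Lambda^{j\gamma}\min(1,2^{-j})\le C|k|^\gamma .
\]
Considering paths with no jump before time $1$, we also have $U\ge c|k|^\gamma$. Therefore $\frac{\mathrm{d}}{\mathrm{d}t}P_tU=-P_t|k|^\gamma\le-P_tU/C$. This is \eqref{S} with $p=2+\gamma$.
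\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{equiv} gives uniqueness up to dilation, the moment bound, and weak convergence to a finite-energy profile $G$. By Theorem \ref{ws}, $\|g(t)-G\|_\cM\to0$. Since $(G-g)_+\le G$, for every $L>0$ we have
\begin{equation}\label{wt}
\int|v|^2|g-G|\le\Big|\int|v|^2(g-G)\Big|+2L^2\|g-G\|_\cM+2\int_{|v|>L}|v|^2G .
\end{equation}
Together with \eqref{asym}, this proves \eqref{conv}.

Suppose that $f_0$ has a moment of order larger than $2$. After decreasing $p$, \eqref{rate} applies. The second moments of $g(t)$ are bounded, so for $R,L\ge1$,
\[
\|\chi_R*(g(t)-G)\|_{L^1}\le CL^dR^{d+p}e^{-\eta't}+CL^{-2}.
\]
Insert this and Theorem \ref{quant} in \eqref{split}, with $R=L=e^{\epsilon t}$ and $\epsilon$ small. We find that $\|g(t)-G\|_\cM$ decays exponentially. So does the left side of \eqref{wt}, on taking $L=e^{\epsilon't}$ with $\epsilon'$ small, because $G$ has a moment of order larger than $2$. The statements in $H^{s',1}$ follow from Theorem \ref{quant} and \eqref{bern}.
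\end{proof}

\subsection{Existence for arbitrary restitution coefficient}

Put
\[
x_\pm=\frac{h(k^\pm)}{h(k)},\qquad\phi(x)=x\log x-x+1,\qquad F=\phi(x_+)+\phi(x_-)-1 .
\]

\begin{lemma}\label{crit}
If $\int_{\Sp}bF\dd\sigma<0$ for every unit vector $k$, then \eqref{S} holds for $A$ and for all matrices close enough to $A$.
\end{lemma}

\begin{proof}
Using $\cL h=0$ to eliminate the drift, we find $\cL h^s=J(s,k)h^s$, where
\[
J(s,k)=\int_{\Sp}b\,\big(x_+^s+x_-^s-1-s(x_++x_--1)\big)\dd\sigma .
\]
Now $J(1,k)=0$ and $\partial_sJ(1,k)=\int bF\dd\sigma$. The function $\partial_sJ$ is continuous in $(s,k,B)$. By compactness of the sphere, $J(s,\cdot)\le-\eta<0$ for some $s>1$ close to $1$. This gives \eqref{S} with $p=2s$. The same holds near $A$, by the continuity statement in Lemma \ref{PF}.
\end{proof}

Since $k=k^++k^-$ and $\sqrt h$ is a norm, we always have
\begin{equation}\label{tri}
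|\sqrt{x_+}-\sqrt{x_-}|\le1\le\sqrt{x_+}+\sqrt{x_-}.
\end{equation}

\begin{lemma}\label{elem}
If $x_\pm\in(0,2.14]$ satisfy \eqref{tri}, then $F<0$. Moreover, for all $y\in\R$,
\[
F_0(y):=\phi(y^2)+\phi((1-y)^2)-1\le2\operatorname{dist}(y,[0,1])^4 .
\]
\end{lemma}

\begin{proof}
The function $y\mapsto\phi((1+y)^2)$ vanishes to second order at $0$, and its second derivative is $4+4\log(1+y)\le4+4y$. So it is at most $2y^2+\frac23y^3$ for $y\ge-1$. Let $c$ be the smaller of $\sqrt{x_\pm}$. By \eqref{tri}, the other one lies in $[1-c,1+c]$, and therefore
\begin{equation}\label{Fc}
F\le c^2\big(1+\tfrac23c+\log c^2\big).
\end{equation}
This is negative if $c\le\frac12$, because $\log4>\frac43$. If $c>\frac12$, both $x_\pm$ lie in $[\frac14,2.14]$. On this interval $\phi<\frac12$, since $\phi$ is convex, $\phi(\frac14)<0.41$ and $\phi(2.14)<0.49$. This proves the first claim, and with it $F_0\le0$ on $[0,1]$.

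For $y\notin[0,1]$, \eqref{Fc} applies with $c=\operatorname{dist}(y,[0,1])$. Adding the inequalities $\log c^2\le\frac32c^2-1-\log\frac32$ and $\frac23c\le\frac12c^2+\frac29$ shows that the bracket in \eqref{Fc} is at most $2c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{equiv}, it suffices to verify the hypothesis of Lemma \ref{crit}.

\emph{Case (3).} The bound on $\|A-\frac{\tr A}dI\|$ implies the hypothesis, by Lemma \ref{PF}. The hypothesis itself reads $2d\varrho\le(d+2)z^{-2}$. Let $\kappa$ be the condition number of $B$, and put $K=\frac12(\kappa^{1/2}+\kappa^{-1/2})$. Grouping the two extreme eigenvalues and using the Cauchy--Schwarz inequality, we get $\tr B\tr B^{-1}\ge(2K+d-2)^2$. By \eqref{trace},
\[
4(K^2-1)+4(d-2)(K-1)\le(d+2)z^{-2}.
\]
The left side increases with $K$. At $K_0=\sqrt{1+z^{-2}}\le3$ it equals $z^{-2}\big(4+\frac{4(d-2)}{K_0+1}\big)\ge(d+2)z^{-2}$. Hence $z^2(K^2-1)\le1$.

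We have $k^-=zPk$ and $k^+=(I-zP)k$, where $P$ is the Euclidean orthogonal projection onto the unit vector $\omega=k^-/|k^-|$. For the norm $\sqrt h$, the squared operator norm of $P$ is $(\omega\cdot B\omega)(\omega\cdot B^{-1}\omega)$. By the Kantorovich inequality this is at most $K^2$. So in a suitable $h$-orthonormal basis,
\[
P=\begin{pmatrix}1&t\\0&0\end{pmatrix}\oplus0,\qquad z^2t^2\le1 .
\]
It follows that $x_-\le z^2(1+t^2)\le2$. The squared singular values of the $2\times2$ block of $I-zP$ are the roots of
\[
X^2-\big(1+(1-z)^2+z^2t^2\big)X+(1-z)^2 .
\]
For $X\ge2.14$ this polynomial is at least $X^2-\frac94X+\frac14>0$. Thus $x_+\le2.14$, and Lemma \ref{elem} gives $F<0$ for all $\theta\in(0,\pi)$.

\emph{Case (2).} Here $2\bar\beta+\zeta\le\zeta\le\frac d4c_{11}\le\frac{d+2}{2d}c_{11}$, so case (3) applies. This also settles case (1) for $d\le3$.

\emph{Case (1) with $d\ge4$.} Fix $|k|=1$ and $\theta\in(0,\pi)$, and abbreviate $h=h(k)$. Write $\sigma=k\cos\theta+n\sin\theta$, and let $\E$ be the average over unit vectors $n\perp k$. We will show that $\E F<0$. We have $k^-=uk-rn$, where $u=z\sin^2\frac\theta2\in[0,1]$ and $r=\frac z2\sin\theta$. Put
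\[
Y=\frac{k\cdot Bn}{h},\qquad Z=\frac{h(n)}h,\qquad y=u-rY,\qquad q=r^2(Z-Y^2)\ge0 .
\]
Then $x_-=y^2+q$ and $x_+=(1-y)^2+q$. For fixed $y$,
\[
\partial_qF=\log x_++\log x_-\le x_++x_--2=-1-2y(1-y)+2q .
\]
Integrating in $q$ and using Lemma \ref{elem}, we obtain
\[
F\le2r^4Y^4-q\big(1+2y(1-y)\big)+q^2 .
\]
Now $y(1-y)=u(1-u)+(2u-1)rY-r^2Y^2$, and $qY$ is odd in $n$. Hence
\[
\E F\le\E\big[2r^4Y^4+2qr^2Y^2+q^2-q\big]\le r^2\Big(\frac{z^2}4\E(Z^2+Y^4)-\E(Z-Y^2)\Big).
\]

Let $T=\tr B=d+2\varrho$, and let $B_k$ be the compression of $B$ to $k^\perp$. By the formulas for second and fourth moments on the sphere of $k^\perp$, the last bracket is negative if and only if
\begin{equation}\label{goal}
\frac{z^2}{4(d+1)}\Big[(\tr B_k)^2+2\tr B_k^2+3\frac{(|Bk|^2-h^2)^2}{h^2}\Big]<hT-|Bk|^2 .
\end{equation}
By \eqref{Lam}, every eigenvalue $\Lambda$ of $B$ satisfies $\Lambda(T-\Lambda)\ge(d-2)\Lambda+1+\varrho$. So the right side of \eqref{goal} is at least
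\begin{equation}\label{rhs}
(d-2)\big(h-\tfrac12\big)+\tfrac12T .
\end{equation}

For the third term in \eqref{goal}, we use
\[
0\le|Bk|^2-h^2\le(\Lambda_+-h)(h-\Lambda_-)\le(2\varrho+1)\big(h-\tfrac12\big),\qquad h-\tfrac12\le\tfrac12h^2 .
\]
Since $\varrho\le d(1-z)/z$, we also have $z(2\varrho+1)\le d+\frac12$. So this term contributes at most
\[
\frac{3(d+\frac12)^2}{8(d+1)}\big(h-\tfrac12\big)\le(d-2)\big(h-\tfrac12\big)\qquad(d\ge4).
\]

For the first two terms, put $x=T/d$. The bound on $\varrho$ means that $z(1+x)\le2$. Hence $1\le x\le3$ and $z^2/4\le1/(4x)$. By \eqref{Lam} and the interlacing of eigenvalues,
\begin{align*}
(\tr B_k)^2+2\tr B_k^2&\le\big(T-\tfrac12\big)^2+2\big(T-d+\tfrac32\big)^2+2(d-2)\\
&=d^2(3x^2-4x+2)+d(5x-4)+\tfrac34<2x^2d(d+1).
\end{align*}
The last step uses $x^2-4x+2\le0$ on $[1,3]$ and $2x^2-5x+4\ge\frac78$. These two terms therefore contribute less than $xd/2=T/2$. Comparing with \eqref{rhs} proves \eqref{goal}.
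\end{proof}

\subsection{Regularity of the self-similar profile}

Let $G$ be a finite-energy profile, normalized as in Theorem \ref{equiv}. Theorems \ref{ws} and \ref{quant} apply to $g(t)\equiv G$. Together with \eqref{bern}, they give
\begin{equation}\label{sob}
G\in H^{s,1}\qquad\text{whenever }s\ge0\text{ and }s\mu<b_0 .
\end{equation}
Letting $t\to\infty$ in \eqref{fmild}, we have
\begin{equation}\label{stat}
\Phi(k)=\int_0^\infty e^{-b_0t}\int_{\Sp}b\,\Phi(k_t^+)\Phi(k_t^-)\dd\sigma\dd t .
\end{equation}
Since $\Phi>0$, dropping the gain term in \eqref{fmild} gives
\begin{equation}\label{low}
\Phi(k)\ge e^{-b_0t}\Phi(k_t)\qquad(t\ge0).
\end{equation}

\begin{lemma}\label{gev}
If $\|e^{tA_\beta}\|\le C(1+t)^j$ for $t\ge0$ and some integer $j\ge0$, then $\Phi(k)\le C\exp(-c|k|^{1/(j+1)})$. In particular, $G$ is of Gevrey class $j+1$ in $\R^d$.
\end{lemma}

\begin{proof}
Define
\[
\psi(k)=\inf\big\{\rho\ge0:\ |e^{tA_\beta^\T}k|\le\rho(\rho+t)^j\text{ for all }t\ge0\big\}.
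\]
Directly from the definition, $\psi$ is subadditive, and
\[
|k|^{1/(j+1)}\le\psi(k)\le\max(1,C|k|),\qquad\psi(k)\le\psi(k_t)+t .
\]
By the Riemann--Lebesgue lemma, there is $R$ with $\Phi\le\frac1{16}$ for $|k|\ge R$. By dominated convergence, there is $R'\ge R$ such that
\[
\int_0^\infty e^{-b_0t/2}\int_{\Sp}b\,\mathbf 1\{\min_\pm|k_t^\pm|<R\}\dd\sigma\dd t\le\frac1{64}\qquad(|k|\ge R').
\]
Choose $0<c\le b_0/2$ with $e^{c\psi}\le2$ for $|k|\le R'$. For real $n\ge0$, put $Y=e^{\min(c\psi,n)}\Phi$ and $K(n)=\sup_{|k|\ge R}Y$. By \eqref{stat} and the properties of $\psi$,
\[
Y(k)\le\int_0^\infty e^{-b_0t/2}\int_{\Sp}b\,Y(k_t^+)Y(k_t^-)\dd\sigma\dd t .
\]

Suppose that $K(n)\le\frac14$. Then $Y\le2$ everywhere, so $Y(k)\le\frac2{16}+\frac4{64}=\frac3{16}$ for $|k|\ge R'$. Also $Y\le\frac18$ for $R\le|k|\le R'$. Thus $K(n)\le\frac14$ implies $K(n)\le\frac3{16}$. As $K$ is continuous and $K(0)\le\frac1{16}$, we have $K(n)\le\frac14$ for all $n$. Now let $n\to\infty$. The Gevrey bounds follow by Fourier inversion.
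\end{proof}

Because $\Phi$ is positive, its decay is already determined by $G$ near the origin.

\begin{lemma}\label{loc}
If $G$ is $C^\infty$ near $0$, then $\Phi$ decays faster than any power. If $G$ is of Gevrey class $s$ near $0$, then $\Phi(k)\le C\exp(-c|k|^{1/s})$.
\end{lemma}

\begin{proof}
Convolve $G$ with the heat kernel and let its time tend to zero. Monotone convergence gives $\int|k|^{2m}\Phi\dd k=(2\pi)^d(-\Delta)^mG(0)$ for all $m$. Since $\Phi$ is Lipschitz, it is at least $\Phi(k)/2$ on a ball of radius $c\Phi(k)\le1$ about $k$. Hence
\[
|k|^{2m}\Phi(k)^{d+1}\le C4^m|\Delta^mG(0)|\qquad(|k|\ge2).
\]
This proves the first claim, and optimizing over $m$ proves the second.
\end{proof}

The last ingredient shows that the exponent in Lemma \ref{gev} is sharp for the steady shear flow.

\begin{lemma}\label{order}
Let $A=\alpha_0E_{12}$ with $\alpha_0>0$, and put $V=-\log\Phi$. Then $V(k)\le C_q(1+|k|)^q$ for every $q>1$.
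\end{lemma}

\begin{proof}
Here $z<1$, $\beta=0$ and $k_t=k-\alpha_0tk_1e_2$. The function $V$ is even, and $0\le V\le h/2$. Put $V^*(R)=\max_{|k|\le R}V$. Suppose for a contradiction that
\[
q=\limsup_{R\to\infty}\frac{\log V^*(R)}{\log R}>1 .
\]
We have $q\le2$. By Valiron's theorem on proximate orders \cite[Chapter I, \S12]{Lev}, there is a positive function $W$ such that $\limsup V^*/W=1$ and $W(\lambda R)/W(R)\to\lambda^q$, locally uniformly in $\lambda>0$. Define
\[
H(k)=\limsup_{R\to\infty,\ k'\to k}\frac{V(Rk')}{W(R)} .
\]
Then $H$ is even and homogeneous of degree $q$, and $0\le H\le|k|^q$. By compactness of the unit ball, $H\not\equiv0$. Moreover,
\begin{equation}\label{Hin}
H(k)\le H(k_t)\quad(t\ge0),\qquad H(k)\le H(k^+)+H(k^-)\quad(\theta\in\mathcal I).
\end{equation}
The first inequality follows from \eqref{low}. For the second, restrict \eqref{stat} to small $t$ and to a small neighbourhood of the given $\sigma$. For every $\delta>0$, and for $k'$ close to $k$, this gives
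\[
V(Rk')\le C_\delta+\sum_\pm\sup_{|\xi-k^\pm|<\delta}V(R\xi)\qquad\text{for all }R>0 .
\]
We will deduce from \eqref{Hin} that $H\equiv0$.

Let $w\perp e_2$ be a unit vector with $w_1>0$. The plane $\Pi$ spanned by $w$ and $e_2$ is invariant under $k\mapsto k_t$. In $\Pi$ we measure polar angles $a$ from $w$ towards $e_2$, and we write $x=k\cdot w$. For $|a|<\pi/2$ we have $H(k)=x^qn(a)$. The flow decreases $a$ and preserves $x$, so $n$ is nonincreasing by \eqref{Hin}.

Fix $\theta=2\gamma\in\mathcal I$, and let $\vartheta=\gamma-\arctan((1-z)\tan\gamma)\in(0,\gamma)$. For $k\in\Pi$ at angle $a$, there are two choices of $\sigma\in\Pi$ at angle $\theta$ from $k$. They place $(k^+,k^-)$ at the angles
\[
\text{(I)}\ \ \big(a+\vartheta,\ a-\tfrac\pi2+\gamma\big),\qquad\qquad\text{(II)}\ \ \big(a-\vartheta,\ a+\tfrac\pi2-\gamma\big).
\]
We denote their $x$-coordinates by $x^\pm$.

Take $x=1$ and $a=-\gamma-\epsilon$, and use (I). Then $-k^-$ is at angle $\frac\pi2-\epsilon$ and $x^-=O(\epsilon)$. Hence $H(k^-)\le|x^-|^qn(0)=o(1)$ as $\epsilon\to0$, and
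\[
n(-\gamma)\le n(-\gamma-\epsilon)\le(1+o(1))\,n(-\gamma+\vartheta-\epsilon)+o(1).
\]
By monotonicity, $n$ is constant on $[-\gamma,-\gamma+\vartheta)$. The same is true for a slightly smaller $\theta\in\mathcal I$, which moves both endpoints to the right because $z<1$. So $n$ equals a constant $n_0$ on the closed interval $[-\gamma,-\gamma+\vartheta]$.

Next take $x=1$ and $a=-\gamma+\vartheta$, and use (II). Both $k^\pm$ have angles in $[-\gamma,\frac\pi2)$. Hence $x^\pm>0$, $x^++x^-=1$, and
\[
n_0\le n_0\big((x^+)^q+(x^-)^q\big).
\]
As $q>1$, this forces $n_0=0$. Thus $H$ vanishes at all angles in $[-\gamma,\frac\pi2)$.

Now let $a\in[-\frac\pi2,-\gamma)$, and use (I). The vector $-k^-$ has its angle in $[\gamma,\frac\pi2)$, so $H(k)\le H(k^+)$. Each such step increases the angle by $\vartheta$, and finitely many steps lead into $[-\gamma,0)$. So $H=0$ on $\Pi$.

Every $k$ with $k_1\ne0$ lies in such a plane. If $k_1=0$ and $k\neq0$, the choice $\sigma=\frac k{|k|}\cos\theta+e_1\sin\theta$ gives $k_1^\pm\ne0$, and \eqref{Hin} yields $H(k)=0$. Thus $H\equiv0$, a contradiction.
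\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\mu\le0$, then $G$ is $C^\infty$ by \eqref{sob}. Let $\mu>0$, and choose a real vector $\xi$ with $|e^{tA_\beta^\T}\xi|\ge ce^{\mu t}$ for $t\geq 0$. By \eqref{low}, $\Phi(e^{tA_\beta^\T}\xi)\ge e^{-b_0t}\Phi(\xi)$. So $|k|^{b_0/\mu}\Phi(k)$ does not tend to zero at infinity. By the Riemann--Lebesgue lemma, $G\notin H^{s,1}$ for $s\ge b_0/\mu$. By Lemma \ref{loc}, $G$ is not $C^\infty$ near $0$.

If $e^{tA_\beta}$ is bounded for $t\ge0$, then $G$ is analytic by Lemma \ref{gev}. If it is unbounded, the Jordan form shows that $\|e^{tA_\beta}\|\ge ct$. Choose $\xi$ with $|\xi|=\sqrt t$ such that $k=e^{tA_\beta^\T}\xi$ has $|k|\ge ct^{3/2}$. By \eqref{low} and \eqref{pos},
\[
\Phi(k)\ge e^{-Ct}\ge e^{-C|k|^{2/3}}.
\]
By Lemma \ref{loc}, $G$ is not analytic near $0$.

For USF we have $e^{tA_\beta}=e^{\beta t}(I+t\alpha E_{12})$, which gives (1) and (3). At $\alpha=\alpha_0$, Lemma \ref{gev} applies with $j=1$. For the converse, let $q>1$, $k=Re_1+R^{1+q}e_2$ and $t=R^q/\alpha_0$, so that $k_t=Re_1$. By \eqref{low} and Lemma \ref{order},
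\[
-\log\Phi(k)\le CR^q\le C|k|^{q/(1+q)}\qquad(R\ge1).
\]
Given $s<2$, we choose $q>1$ with $q/(1+q)<1/s$. Lemma \ref{loc} then shows that $G$ is not of Gevrey class $s$ near $0$.
\end{proof}

\subsection{Non-existence of finite-energy profiles}

We finish with the three examples.

\begin{proof}[Proof of Proposition \ref{P}]
In each case we find a function $y$, positive and $C^1$ away from the origin and homogeneous of degree $p\in(0,2]$, with $\cL y\le-cy$ for some $c>0$. This excludes a finite-energy profile. Indeed, such a profile would satisfy $|1-\Phi|\le C\min(1,|k|^2)\le Cy$. Comparing with the constant solution $1$ in \eqref{comp} would then give $|1-\Phi|\le Ce^{-ct}y$ for all $t$, so that $\Phi\equiv1$.

In the first two cases we take $y=(|k|^2+L^2k_1^2)^{p/2}$. It satisfies
\[
|\alpha k_1\partial_{k_2}y|\le\frac{p\alpha}{2L}\,y,\qquad y(k^\pm)\le(1+L^2)^{p/2}y(k).
\]

(1) With $p=1$ and $L=\sqrt\alpha\ge1$, we get $\cL y\le(C\sqrt\alpha-\beta)y$. By \eqref{usf}, $\beta$ is of order $\alpha^{2/3}$ for large $\alpha$.

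(2) Let $b=\epsilon+\tilde b$, where $\tilde b\ge0$ is smooth, has mass one, and is supported in $\{\theta>\pi-\delta\}$. Then $c_{11}\ge c\epsilon$, so $\alpha_0\le C\epsilon^{-1/2}$ uniformly in $\delta$. Take $p=\frac32$ and $L=\epsilon^{-3/5}$. At $\theta=\pi$ one has $k^-=zk$ and $k^+=(1-z)k$. Therefore, as $\delta\to0$ with $\epsilon$ fixed,
\[
\cL y\le\big(z^{3/2}+(1-z)^{3/2}-1+C\epsilon^{1/10}+o(1)\big)y .
\]
Since $\frac12\le z<1$, the bracket is negative if we choose first $\epsilon$ and then $\delta$ small.

(3) Normalize the constant kernel by $b_0=1$, so that $\zeta=z(1-z)$ and $\tilde c=z^2/2$. As $d\to\infty$, the measure $\mathfrak b$ concentrates at $\theta=\pi/2$, where $\ell_+^2+\ell_-^2=1-\zeta<1$. So there are $p\in(1,2)$ and $\delta\in(0,1)$ such that $\int(\ell_+^p+\ell_-^p)\,\mathfrak b(\mathrm{d}\theta)\le1-\delta$ for all large $d$. For $L\ge1$ and $\epsilon=2L/(d-2)$, consider the trace-free matrix
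\[
A=\alpha E_{12}+L(E_{11}+E_{22})-\epsilon\sum_{i\ge3}E_{ii}.
\]
The constants below do not depend on $L$ or $d$.

For $\alpha=0$, the trace of \eqref{eig} gives $2\beta\le2\epsilon-\zeta$, which is negative for large $d$. For any $\alpha$, the entries $(2,2)$, $(1,2)$ and $(1,1)$ of \eqref{eig} show that $\Gamma=2\beta+\zeta+\tilde c+2L$ is positive, and that
\[
\tr B\ge B_{11}\ge\frac{2\alpha^2\tilde c\,\tr B}{d\,\Gamma^3}.
\]
Hence $\alpha^2\le CdL^3$ as long as $\beta\le0$. By continuity, we can choose $\alpha\ge0$ with $\beta=0$ and $\alpha^2\le CdL^3$.

Put $k_\perp=(k_3,\dots,k_d)$ and $|k|_*^2=(1+\alpha/L)^2k_1^2+k_2^2$. Then
\[
-A^\T k\cdot\nabla|k|_*^2\le-L|k|_*^2,\qquad|k^\pm|_*\le|k|_*+\tfrac12|k||\sigma|_*,\qquad\int_{\Sp} b\,|\sigma|_*^2\dd\sigma\le CL .
\]
For $y=|k_\perp|^p+\frac4L|k|_*^p$ it follows that
\[
\cL y\le\big(1-\delta+CL^{p/2-1}\big)|k|^p-(1-2\epsilon)|k_\perp|^p-(2-C/L)|k|_*^p .
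\]
Since $|k|^p\le|k_\perp|^p+|k|_*^p$, the right side is at most $-cy$ if we choose first $L$ and then $d$ large.
\end{proof}

\end{document}
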